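\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{strategy}{Strategy}
\newtheorem{thmmain}{Theorem}

\begin{document}
\title[Finding several spies, or all of them]{Finding several spies, or all of them, in the majority/minority game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among $n$ people are at most $s<n/2$ spies, who always lie. The others are knights, who always tell the truth. Wildon determined how many questions are needed to find one spy or show that there is none. We determine how many are needed to find every spy whenever $n\ge 3(s+1)$. This solves a problem of Wildon in that range and answers a question of Angl\`es d'Auriac, Maisonneuve, Maisonneuve, Preissmann and Preissmann. We show that the formula does not extend to the range $2(s+1)\le n<3(s+1)$. For $n\ge4(s+1)$ we also determine, for every $j$, the number of questions needed to find $j$ spies. Finally we prove a conjecture of Wildon on the majority game.
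\end{abstract}

\section{Introduction}

A room holds $n$ people, of whom at least $k$ are \emph{knights}, where $n/2<k<n$. The rest are \emph{spies}. Knights are truthful and, throughout this paper, spies always lie. An \emph{Interrogator} repeatedly picks two people and asks the first whether the second is a spy, choosing each question after hearing the previous answers. The reply is a \emph{support} if the two are of the same type and an \emph{accusation} if not. For lower bounds we imagine that an opponent, the \emph{Spy Master}, chooses the replies. We fix the notation
\[ s=n-k,\qquad n=q(s+1)+r,\qquad 0\le r\le s. \]

For $1\le j\le s$, let $T_j(n,k)$ be the least number of questions with which the Interrogator can be sure either to name $j$ spies or to determine everyone's identity. Theorem~1 of Wildon \cite{Wildon} shows that $T_1(n,k)$, there called $T_L(n,k)$, equals $n-q$ if $r\ge1$ and $n-q+1$ if $r=0$. At the other extreme, $A(n,k)=T_s(n,k)$ is the number of questions needed to find all identities.

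Aigner \cite[Theorem~4]{Aigner} proved that
\begin{equation}\label{eq:aigner}
n-q\le A(n,k)\le n-q+1,\qquad\text{with } A(n,k)=n-q \text{ if } r=s.
\end{equation}
Wildon found by computer $21$ pairs $(n,k)$ with $n\le30$, $r<s$ and $A(n,k)=n-q$, and asked for the value of $A(n,k)$ in general \cite[Problem~8.1]{Wildon}. The closest later work is by Angl\`es d'Auriac, Maisonneuve, Maisonneuve, Preissmann and Preissmann \cite{AMMPP}. They proved that $A(n,k)=n-q+1$ when $2r\le s$, and also when $(s,r)=(3,2)$. Their Question~2 asks whether, for each $s\ge4$ and all sufficiently large $n$, the value $n-q$ occurs exactly when $2r>s+1$. They confirmed this for even $s\le12$ with the help of a computer. Our first theorem gives a positive answer for every $s$.

\begin{thmmain}\label{thm:all}
If $n\ge3(s+1)$ then
\[ A(n,k)=\begin{cases} n-q & \text{if $2r>s+1$ or $r=s$,}\\ n-q+1&\text{otherwise.}\end{cases} \]
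\end{thmmain}

So when $q\ge3$ and $2r>s+1$, the number of questions that Wildon's theorem requires for one spy is already enough to find them all. The next theorem interpolates between the two results.

\begin{thmmain}\label{thm:several}
If $n\ge4(s+1)$ and $1\le j\le s$ then
\[ T_j(n,k)=\begin{cases} n-q & \text{if $r\ge1$ and $r>\min\bigl\{\frac{s+1}{2},\,2j-s-1\bigr\}$,}\\ n-q+1&\text{otherwise,}\end{cases} \]
except that $T_j(n,k)=n-q+1$ when $r=1$ and $2j=s+1\ge6$.
\end{thmmain}

If $q=1$ then $r=s$, so \eqref{eq:aigner} gives $A(n,k)$. Only $q=2$ remains. Here the formula of Theorem~\ref{thm:all} fails for every large $s$.

\begin{thmmain}\label{thm:two}
Let $q=2$ and $s\ge2$. If $3r\ge2s+1$ then $A(n,k)=n-2$. If $13r<7(s+1)$ then $A(n,k)=n-1$.
\end{thmmain}

Theorems~\ref{thm:all} and~\ref{thm:two} account for all of Wildon's $21$ pairs except $(26,17)$. They leave $A(n,k)$ undetermined only when $33(s+1)/13\le n<(8s+7)/3$. We have not been able to close this interval.

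\subsection*{Outline}
The basic strategies are in \S\ref{sec:tools}. Theorems~\ref{thm:all}, \ref{thm:several} and~\ref{thm:two} are proved in \S\ref{sec:all}, \S\ref{sec:several} and~\S\ref{sec:two}, respectively. The lower bounds for the first two are proved together in \S\ref{subsec:lower}. In \S\ref{sec:further} we prove Conjecture~8.3 of \cite{Wildon} and list what remains open.

\section{Feeding and levelling}\label{sec:tools}

We use the standard reduction to weights; see \cite{Aigner,BW,SW}. The \emph{question graph} has the people as vertices and the questions as edges. A question within a component has a known answer, so we assume that none is asked. Thus at most $n-q$ questions have been asked if and only if there are at least $q$ components.

Each component $C$ splits into two parts of opposite types. Its \emph{weight} $w(C)\ge0$ is the difference of their sizes. The \emph{threshold} is
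\[ m=s+1-(\text{total size of the smaller parts of all components}). \]
The letter $m$ denotes the current threshold, which is always positive. It is consistent that the smaller parts are exactly the spies, and exchanging the types in $C$ adds $w(C)$ spies. So if $w(C)\ge m$ then every identity in $C$ is known, and we call $C$ \emph{heavy}. Otherwise no identity in $C$ is known, and $C$ is \emph{light}.

Every question is equivalent to one between the larger parts of two components. We say that it \emph{joins} them. If their weights are $x\le y$, then
\begin{itemize}
\item a support gives a component of weight $x+y$ and leaves $m$ unchanged;
\item an accusation gives a component of weight $y-x$ and lowers $m$ by $x$.
\end{itemize}
A support is always consistent, and an accusation is consistent if $x<m$. When $x=0$ we count either reply as a support. We allow empty components, of weight $0$, which can be joined without a question.

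Joining a light component to a heavy one gives a heavy component. Hence \emph{an Interrogator who obtains $q$ heavy components finds all identities in at most $n-q$ questions}. Also, joining components of total weight at least $2m-1$ into one gives a heavy component. Indeed, if the threshold falls by $t$ in the process, the final weight is at least $2(m-t)-1\ge m-t$.

To \emph{feed} a component is to join an unused singleton to it. To \emph{build} a component of weight $p$ is to feed an empty component until it has weight $p$; compare \cite[Lemma~3]{AMMPP}. Building components of total weight $p$ uses $p+2t$ singletons and lowers the threshold by $t$, where $t$ is the number of accusations. So $p+2(m-1)$ singletons always suffice.

The \emph{gap} between components $C$ and $D$ is $m-w(C)-w(D)$. They are \emph{matched} if their gap is at most $0$. Thus a component is heavy if and only if it is matched with an empty one. When $C$ is fed, a support lowers by $1$ just the gaps involving $C$, and an accusation lowers by $1$ just the gaps not involving $C$. In particular, matched components stay matched.

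\begin{lemma}\label{lem:feed}
Let $L,P_1,\ldots,P_d$ be components, and let $\gamma_i$ be the gap between $L$ and $P_i$. Suppose that, while at least two of these gaps are positive, the Interrogator feeds any $P_i$ whose gap is positive. Then $L$ becomes matched with all but at most one of the $P_i$. If any singletons are used, their number is at most $\sum_i\max(\gamma_i,0)-1$.
\end{lemma}

\begin{proof}
The sum of the positive gaps is at least $2$ before each step, and either reply lowers it.
\end{proof}

A \emph{triangle} is a set of three pairwise matched components.

\begin{lemma}\label{lem:triangle}
Suppose that there are $p-1$ matched pairs and a triangle, on $2p+1$ distinct components. Suppose that each member of each pair is matched with at least two members of the triangle. Then the Interrogator can obtain $p$ heavy components from these, without touching one nominated member of the triangle.
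\end{lemma}

\begin{proof}
If $p=1$ he joins the other two members of the triangle. A support makes their union heavy, and an accusation makes the nominated member heavy.

If $p>1$ he joins the pair whose lighter member has the greatest weight, say $x$. A support gives a heavy component, and we finish by induction. An accusation lowers the threshold to $m-x$. Then two members of the triangle are heavy, and so is the heavier member of each of the other $p-2$ pairs.
\end{proof}

\begin{strategy}[\bf Levelling]
Start with $N$ empty components, called \emph{blocks}, and repeatedly feed a block of least weight. We write $w_0\le w_1\le\cdots\le w_{N-1}$ for the current weights of the blocks in increasing order, and $t$ for the number of accusations heard during Levelling.
\end{strategy}

An accusation lowers $w_0$ by $1$ and changes no other $w_i$. A support raises exactly one $w_i$ by $1$, and it raises $w_{N-1}$ only if all the weights were equal. Therefore
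\begin{equation}\label{eq:level}
w_{N-1}\le w_1+1\qquad\text{and}\qquad w_{N-1}\le w_0+t+1 .
\end{equation}

We need one strategy for the Spy Master.

\begin{lemma}\label{lem:split}
Suppose that some of the components, called \emph{outer}, can be divided into two sides, each of total weight less than $m$. Call a later component outer if it is a union of these. The Spy Master can keep every outer component light, while accusing only when two outer components are joined.
\end{lemma}

\begin{proof}
He accuses exactly when outer components on opposite sides are joined. If their weights are $x\le y$, he puts the new component on the side of the heavier one. Both sides and the threshold then fall by $x$. A support never increases the weight of a side.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{\sc Lower bounds}\label{subsec:lower}
The next proposition gives the lower bounds in Theorems~\ref{thm:all} and~\ref{thm:several}. For Theorem~\ref{thm:all}, take $j=s$ in (b). The idea of accusing just as the last heavy component is about to form comes from \cite[Theorem~2]{AMMPP}.

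\begin{proposition}\label{prop:lower}
We always have $T_j(n,k)\ge n-q$. The inequality is strict in each of the following cases:
\begin{itemize}
\item[(a)] $r=0$;
\item[(b)] $2r\le s+1$ and $r+s+1\le 2j$;
\item[(c)] $r=1$ and $2j=s+1\ge6$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the \emph{supportive play}, in which every reply is a support. No spy is identified, so it ends with every component heavy. There are then at most $q$ components, which proves the first claim.

Now suppose that some strategy always succeeds within $n-q$ questions. We shall use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that there are $q-1$ heavy components, whose smaller parts contain fewer than $j$ people in all. If there are exactly two light components and the Interrogator joins them, then an accusation defeats him.
\end{itemize}
This holds because the new component is light and no question is left.

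In the supportive play, consider the question that first produces $q$ heavy components. It joins light components $X$ and $Y$, of sizes $x\le y$ with $x+y\ge s+1$. Let $Z$ be the union of the other light components and let $z=|Z|$. Then
\begin{equation}\label{eq:xyz}
x+y+z\le s+1+r,
\end{equation}
and equality forces every existing heavy component to have size $s+1$. By $(*)$ we have $z\ge1$. This disposes of (a).

In case (b), suppose that the light components can be divided into two sides of at most $s$ people each. The Spy Master applies Lemma~\ref{lem:split} with these as the outer components. At most $q-1$ components are not outer, so some outer component survives to the end, and it is light. Outer components are absorbed into the others only by supports, so at most half of the people absorbed are identified as spies. By \eqref{eq:xyz} this is at most $(s+r)/2<j$ people, and the Interrogator fails.

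So there is no such division. In particular $x+z\ge s+1$. Since $y\ge(s+1)/2\ge r$, inequality \eqref{eq:xyz} forces $s+1=2h$ and $x=y=z=r=h$ for some integer $h$. Moreover $Z$ is a single component, since otherwise its components could be shared between $X$ and $Y$. From $3h\le2j\le4h-2$ we get $h\ge2$ and $j>h$.

In case (c), put $h=j$. Then $z=1$ and $x+y=2h$. If $x<h$, the Spy Master accuses, and one question remains. He accuses again if it joins the two light components, and otherwise supports. A light component survives and at most $x<j$ spies are identified. Hence $x=y=h$.

We finish (b) and (c) together. Call a position of the supportive play \emph{regular} if, for some $i\ge1$, it consists of $q-i$ components of size $2h$, together with $2i$ components of size $h$ and one more of size $z$. We have shown that a regular position occurs. The initial position is not regular, so consider the first one that is. The question leading to it joins components of sizes $a\le b$ with $a+b\in\{h,2h\}$. We have $a<h$, since otherwise the previous position was regular.

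Let the Spy Master answer this question with an accusation instead. The threshold becomes $2h-a>h$, and there are two possibilities.
\begin{itemize}
\item If $a+b=2h$, there are $q-i-1$ heavy and $2i+2$ light components.
\item If $a+b=h$, there are $q-i$ heavy and $2i+1$ light components. One light component has weight $h-2a$, and the others have weight at most $h$.
\end{itemize}
He then goes back to supporting. At most $a<j$ spies can be identified, so the Interrogator must reach $q$ heavy components. By $(*)$, a light component must be left over when he first does so. Each new heavy component uses at least two light ones. Therefore $a+b=h$, and all the light components but one are joined in pairs. The component of weight $h-2a$ cannot be in a pair, because $2h-2a<2h-a$.

In case (c) the singleton is therefore paired with a component of size $h$. This needs $h+1\ge2h-a\ge3h/2$, contrary to $h\ge3$.

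In case (b) the last pair consists of two components of size $h$, and the Spy Master accuses when they are joined. The threshold becomes $h-a$. There are two light components, of weights $0$ and $h-2a$, whose smaller parts have sizes $h$ and $a$. One question remains, and he supports. A light component survives and at most $h<j$ spies are identified.
\end{proof}

\subsection{\sc Two heavy components from five blocks}

\begin{lemma}\label{lem:median}
Take five components whose weights $b_1\le\cdots\le b_5$ satisfy $b_5\le b_1+1$, together with some singletons. Let $W$ be the total weight of all of these. If $b_1\ge3m-W$, the Interrogator can obtain two heavy components from them.
\end{lemma}

\begin{proof}
We name the five components by their current weights, in increasing order. If $b_1+b_4>m$ then $b_2+b_3\ge m$, and Lemma~\ref{lem:triangle} applies with the pair $b_2,b_3$ and the triangle $b_1,b_4,b_5$.

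Otherwise the Interrogator feeds the median component $b_3$ until $b_1+b_4=m$. Let $c$ be the current value of $3m-W$. We claim that throughout this process
\[ b_5\le b_4+1,\qquad b_1\ge c,\qquad b_5-b_3\le b_1-c+1,\qquad 2b_1-b_2\ge c-1 . \]
These hold initially. A support raises one of $b_3,b_4,b_5$ by $1$, and raises $b_5$ only if $b_3=b_5$, so it preserves them. An accusation lowers $c$ by $1$ and lowers one of $b_1,b_2,b_3$ by $1$. This clearly preserves the first three inequalities. It can threaten the fourth only by lowering $b_1$. In that case $b_1=b_2\ge c$ beforehand, so the fourth also survives.

The number of unused singletons is
\[ u=3m-c-\sum_{i=1}^5b_i=\sum_{i=3}^5(m-b_1-b_i)+(2b_1-b_2-c). \]
While $b_1+b_4<m$, this is at least $1+1+0-1>0$. Each step raises $b_1+b_4-m$ by at most $1$, so the process does reach $b_1+b_4=m$.

Now $b_4$ and $b_5$ are matched with each other and with each of $b_1,b_2,b_3$. The Interrogator uses Lemma~\ref{lem:feed} to match $b_3$ with $b_1$ or $b_2$. He has enough singletons, because
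\[ u-(2m-b_1-b_2-2b_3-1)=(b_1-c+1)-(b_5-b_3)\ge0 . \]
The other one of $b_1,b_2$ forms a triangle with $b_4$ and $b_5$, so Lemma~\ref{lem:triangle} applies.
\end{proof}

\subsection{\sc Upper bound}
By \eqref{eq:aigner} we may assume that $q\ge3$ and $2r>s+1$. The Interrogator first builds $q-3$ components of weight $s+1$. If the threshold is then $M$, at least $3M+r$ singletons remain, and $r>M/2$. So it suffices to obtain three heavy components from $3M+\lfloor M/2\rfloor+1$ singletons at threshold $M$.

Let $W$ be the current total weight of the components formed from these people, and put $c=4m-W$. Initially $0\le c\le(M-1)/2$. Supports leave $c$ unchanged, and an accusation that lowers $m$ by $x$ lowers $c$ by $2x$.

\begin{strategy}[\bf Seven Block Hunt]\
\smallskip

\noindent\emph{Phase 1.} Level seven blocks until $w_1\ge c$. Call the blocks $L$, $B_1,\ldots,B_5$, $P$, in increasing order of weight.

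\smallskip
\noindent\emph{Phase 2.} Feed $P$ until $L$ is matched with $P$ or with $B_2$.

\smallskip
\noindent\emph{Phase 3.} If $L$ is matched with $P$, join them. Otherwise feed $B_3,B_4,B_5$ as in Lemma~\ref{lem:feed} until two of them are matched with $P$.
\end{strategy}

\begin{proposition}
The Seven Block Hunt does not run out of singletons, and afterwards the Interrogator can obtain three heavy components.
\end{proposition}

\begin{proof}
After $t$ accusations in Phase~1 we have $m\ge2c+3t+1$. While $w_1<c$, the blocks have total weight at most $7c<4m-c=W$, so a singleton is available.

From now on, $w_i$ and $t$ denote the values at the end of Phase~1, and $m_1$ and $c_1$ denote the values of $m$ and $c$ at that time. A support raises $w_1-c$ by at most $1$ and an accusation raises it by $2$. Hence $c_1\le w_1\le c_1+t$. Put $\gamma_i=m_1-w_0-w_i$. By \eqref{eq:level},
\[ w_0+w_6\le2w_1+1\le m_1, \]
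so every $\gamma_i$ is non-negative. The number of singletons left is $u=4m_1-c_1-\sum_{i=0}^6w_i$. Using \eqref{eq:level} again,
\begin{equation}\label{eq:budget}
\begin{aligned}
u-(\gamma_2+\gamma_3+\gamma_6-1)&=m_1-c_1+2w_0+1-w_1-w_4-w_5\\
&\ge m_1-c_1-2t-1-w_1\ \ge\ 0 .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:feed}, Phase~2 can therefore be completed. Suppose that it contains $\sigma$ supports and $\tau$ accusations.

\smallskip
\emph{Case 1: $L$ is not matched with $P$.} Then $\tau=\gamma_2$, and $L$ is matched with $B_2,\ldots,B_5$. Since $w_1\ge w_0$, the blocks $B_1,\ldots,B_5$ are pairwise matched. The gap between $P$ and $B_i$ is $m_1-w_6-w_i-\sigma$. These gaps differ by at most $1$, so if Phase~3 needs any singletons then none of them is negative. There are enough singletons, because
\[ (u-\sigma-\gamma_2)-\Bigl(\sum_{i=3}^5(m_1-w_6-w_i-\sigma)-1\Bigr)=2\sigma+2w_6-w_1-c_1+1>0 . \]
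After Phase~3, the block $P$ forms a triangle with two of $B_3,B_4,B_5$. Pair the third with $B_1$, pair $L$ with $B_2$, and apply Lemma~\ref{lem:triangle}.

\smallskip
\emph{Case 2: $L$ is matched with $P$.} Then $\sigma=\gamma_6$ and $\tau\le\gamma_2$, and $w(L)+w(P)=m$ exactly. Put $g_i=\gamma_i-\tau$. By \eqref{eq:budget}, at least $g_2+g_3-1$ singletons remain.

Suppose that the reply in Phase~3 is a support. Then $L\cup P$ has weight exactly $m$. The blocks $B_1,\ldots,B_5$ and the singletons have total weight $W-m$, and
\begin{equation}\label{eq:rest}
3m-(W-m)=c\le c_1\le w_1 .
\end{equation}
So Lemma~\ref{lem:median} gives two more heavy components.

Suppose instead that it is an accusation. Since $g_2\ge0$ we have $w(P)\ge w_0$, so the threshold falls by $w_0$. In terms of the new threshold $m$, the component $K=L\cup P$ has weight $m-w_0$ and $B_i$ has weight $m-g_i$. In particular $K$ is matched with every $B_i$.

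If $w_1+w_2\ge m$, then $K,B_1,\ldots,B_5$ are pairwise matched. The Interrogator uses Lemma~\ref{lem:feed}, with an empty component in the role of $L$, to make $B_2$ or $B_3$ heavy. This takes at most $g_2+g_3-1$ singletons, or none. Lemma~\ref{lem:triangle} then gives two more heavy components from the other five.

If $w_1+w_2<m$, then $w_0\le w_1<g_2$. He feeds $K$ until $K$ or $B_3$ is heavy. This takes at most $w_0+g_3-1$ singletons, or none, so he has enough. If $B_3$ is heavy then so are $B_4$ and $B_5$. Otherwise $K$ has weight exactly equal to the threshold, so \eqref{eq:rest} holds and Lemma~\ref{lem:median} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:all}.

\section{Proof of Theorem~\ref{thm:several}}\label{sec:several}

By Proposition~\ref{prop:lower}, Theorem~\ref{thm:all} and \eqref{eq:aigner}, it remains to show that $n-q$ questions suffice when $q\ge4$, $r\ge1$ and $r>2j-s-1$, outside the stated exception.

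The Interrogator sets aside a singleton $V$, which he never joins to anything. We give $V$ the \emph{nominal weight} $\delta=s+1-j$, and use this value in deciding whether $V$ is heavy or matched. Lemmas~\ref{lem:feed} and~\ref{lem:triangle} remain valid with $V$ as one of the $P_i$, or as the nominated member of the triangle, since neither requires $V$ to be touched.

It is still enough to obtain $q$ heavy components. Indeed, suppose that $V$ is one of them. Then $\delta\ge m$, which says that the smaller parts contain at least $j$ people. Joining all the other light components to a heavy component other than $V$ identifies these people as spies, and leaves at least $q$ components.

\subsection{\sc Upper bound when $r\ge2$ or $2j\ne s+1$}
Let $\epsilon=1$ if $2j=s+1$ and $\epsilon=0$ otherwise. Then $r\ge\max(0,2j-s-1)+1+\epsilon$.

\begin{strategy}[\bf Reserve Hunt]\
\smallskip

\noindent\emph{Phase 1.} Set aside $V$. Build $q-4$ components of weight $s+1$. Build components $P_1$ and $P_2$ of weights $\max(j,\lfloor\frac{s+1}2\rfloor)$ and $\max(j,\lceil\frac{s+1}2\rceil)$. Let $M$ be the resulting threshold. [Since $w(P_1)+w(P_2)=\max(2j,s+1)$, at least $3M+\epsilon$ singletons remain.]

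\smallskip
\noindent\emph{Phase 2.} Level six blocks until $w_1+w_3=m$. [Each step raises $w_1+w_3-m$ by at most $1$. While $w_1+w_3<m$, the blocks have total weight at most $2(m-1)+(2w_1+2)<3m$, so a singleton is available.]
\end{strategy}

We must obtain four more heavy components. The components $P_1,P_2,V$ form a triangle. Let $H_1$ and $H_2$ be its heaviest and second heaviest members. Considering $2j<s+1$, $2j=s+1$ and $2j>s+1$ in turn gives
\begin{equation}\label{eq:H}
w(H_2)\ge\lceil M/2\rceil,\qquad w(H_1)+w(H_2)\ge M+1-\epsilon .
\end{equation}

Let $L,B_1,\ldots,B_5$ be the blocks at the end of Phase~2, with weights $w_0\le\cdots\le w_5$. Then $m=M-t$, and by \eqref{eq:level} we have $w_1=\lfloor m/2\rfloor$ and $w_3=\lceil m/2\rceil$. A block was fed only when its weight was less than half the threshold, so $w_5\le\lceil M/2\rceil\le w(H_2)$. The number $u$ of singletons left satisfies
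\[ u\ge2m+t+\epsilon-w_0-w_2-w_4-w_5 . \]
Put $\gamma_i=m-w_0-w_i$. By \eqref{eq:level},
\begin{equation}\label{eq:two}
u-(\gamma_4+\gamma_5-1)\ge w_0+t+1-w_2\ge0 .
\end{equation}

\emph{Case 1: $L$ is matched with $H_2$.} Then every block is matched with $H_1$ and $H_2$. By \eqref{eq:two} and Lemma~\ref{lem:feed}, the Interrogator can match $L$ with one of $B_4,B_5$. Pair the other with $B_2$, pair $B_1$ with $B_3$, and apply Lemma~\ref{lem:triangle}.

\smallskip
\emph{Case 2: $L$ is not matched with $H_2$.} We first show that $B_5,P_1,P_2,V$ are pairwise matched. Since $w_5\ge\lceil m/2\rceil$, only the pair $B_5,V$ is in doubt. If $w_5+\delta<m$, then $w(P_i)\ge M-\delta\ge w_5+t+1$ for $i=1,2$. By \eqref{eq:level} this gives $w_0+w(P_i)\ge2w_5\ge m$. So $L$ is matched with two members of the triangle, and hence with $H_2$, a contradiction.

The Interrogator joins $B_2$ to $B_4$ and then, after a support, joins $B_1$ to $B_3$. An accusation lowers the threshold to at most $\lceil m/2\rceil$. This makes $B_5$, $H_1$ and $H_2$ heavy, and a fourth heavy component is $B_3$ or $B_2\cup B_4$, respectively. So we may assume two supports, which give two heavy components.

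Next he uses Lemma~\ref{lem:feed} to match $L$ with two of $B_5,H_1,H_2$. If $L$ is already matched with $H_1$, this takes at most $\gamma_4+\gamma_5-1$ singletons, because $w(H_2)\ge w_4$. Otherwise all three gaps are positive, and by \eqref{eq:H} it takes at most
\[ 2m-3w_0-w_5-t-2+\epsilon \]
singletons. The excess of $u$ over this number is at least $2(w_0+t+1)-w_2-w_4\ge0$.

Rename $B_5,P_1,P_2,V$ as $C,C',D,D'$, where $L$ is matched with $C$ and $C'$. If $V\in\{C,C'\}$, apply Lemma~\ref{lem:triangle} to the pair $D,D'$ and the triangle $L,C,C'$. Otherwise he joins $L$ to $C$, and there are three outcomes.
\begin{itemize}
\item After a support, $L\cup C$ is heavy and $C',D,D'$ is a triangle.
\item After an accusation with $w(C)\le w(L)$, both $C'$ and $D$ are heavy.
\item After an accusation with $w(C)>w(L)$, the component $C'$ is heavy and $L\cup C,D,D'$ is a triangle.
\end{itemize}
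A triangle yields one heavy component, so in each outcome he obtains the last two that he needs.

\subsection{\sc Upper bound when $r=1$ and $2j=s+1$}
Outside the exception we have $s=1$ or $s=3$. The case $s=1$ follows from \eqref{eq:aigner}. If $s=3$, then $j=2$ and $n=4q+1$. The Interrogator joins $4q$ of the people in pairs.

If there are at least two accusations, then $m\le2$ and at least $2q-3\ge q$ of the pairs are heavy. If there is none, he takes the last person as $V$, with nominal weight $2$, and applies Lemma~\ref{lem:triangle}.

If there is exactly one accusation, then $m=3$. He sets aside the component $Z$ of weight $0$ in place of $V$, and gives it nominal weight $1$. This is legitimate, since if $m$ falls to $1$ then the smaller parts outside $Z$ contain two people. Take $Z$ and two components of weight $2$ as the triangle, pair off the other $2q-2$ components, and apply Lemma~\ref{lem:triangle}.

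\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Here $q=2$, so the total weight is $W=2m+r$ in every position. Put $c=m-r=3m-W$.

\subsection{\sc Upper bound}
Let $b=s+1-r$ be the initial value of $c$. The hypothesis says that $2b\le r+1$. The Interrogator builds five components of weight $b$, stopping early if $c=1$. Singletons do not run out, because $W=3r+2c\ge6b-1$. If he finishes, Lemma~\ref{lem:median} applies.

If he stops early, then $W=3m-1$ and $m\ge2b$. Let the five components, some possibly empty, have weights $b_1\le\cdots\le b_5\le b$. There are $u=3m-1-\sum_i b_i$ singletons. He joins $b_4$ to $b_5$, and then uses Lemma~\ref{lem:feed} to make one of two components heavy.
\begin{itemize}
\item After a support he uses the new component and $b_3$. The bound on the cost is $2m-b_3-b_4-b_5-1$, which is at most $u$ because $b_1+b_2\le m$.
\item After an accusation he uses $b_2$ and $b_3$. The bound on the cost is $2(m-b_4)-b_2-b_3-1$, which is at most $u$ because $b_1+b_5\le m+b_4$.
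\end{itemize}
In both cases the two weights start at or below the threshold. So he obtains a component whose weight equals the threshold. Since $W\ge3m-1$ still holds, the others have total weight at least $2m-1$. Joining them gives a second heavy component.

\subsection{\sc Lower bound}
By Proposition~\ref{prop:lower} we may assume that $2r>s+1$. Then $2c<m$ in every position. Call a component \emph{big} if its weight is at least the current value of $c$. Call a question \emph{critical} if it joins components of total weight at least $m$. It suffices for the Spy Master to prevent two heavy components from coexisting.

\begin{lemma}\label{lem:four}
He can do so if a critical question is asked when no component is heavy and at most four are big.
\end{lemma}

\begin{proof}
Let the question join $X$ and $Y$, of weights $x\le y$. Let $R$ be the set of other components, which has total weight at most $m+r$. If $R$ can be divided into two sides of weight less than $m$, he supports and applies Lemma~\ref{lem:split}.

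Otherwise no subset of $R$ has weight strictly between $r$ and $m$. Call the components of $R$ that are not big \emph{small}, and let $U$ be their total weight. Each has weight less than $m-r$. Adding them one at a time shows that $U\le r$, and that $w(P)+U\le r$ for each big $P\in R$. So $R$ has at least three big components, since otherwise it could be divided. As $y\ge m/2>c$, it has exactly three, and $x<c$.

The Spy Master accuses, and the new threshold exceeds $r$. Call $K=X\cup Y$ and the three big components of $R$ \emph{principal}. A principal component keeps its name when it absorbs a small one, and unions of small components stay small. He now accuses when a small component is joined to $K$, and otherwise supports. This keeps $K$ light and preserves $w(P)+U<m$ for the other three principal components $P$.

When two principal components are joined, he supports. One of the two remaining principal components is not $K$. Put it on one side with all the small components, put the other on the second side, and apply Lemma~\ref{lem:split}.
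\end{proof}

Initially put $g=r-c\ge1$, so that $W=5c+3g$. The hypothesis $13r<7(s+1)$ says that $6g<c$. In particular no component is big at the start.

Follow the supportive play. By Lemma~\ref{lem:four} we may assume that there are at least five big components at its first critical question. So an earlier question creates a fifth big component, from components of weights $x\le y<c$. Let $P$ be any of the four existing big components, and let $U$ be the total weight of the remaining components, which we call small. Then
\[ U+(x+y-c)+(w(P)-c)\le3g\qquad\text{and}\qquad x\le (x+y-c)+c/2 . \]
Hence $x+U+w(P)\le3g+3c/2<2c$.

The Spy Master answers this question with an accusation instead, forming a component $L$. With the new values of $c$ and $m$,
\begin{equation}\label{eq:inv}
w(L)<c,\qquad U<c,\qquad w(P)+U<m .
\end{equation}
Call $L$ and the four components $P$ principal. Until a critical question is asked, he plays as follows. While the five principal components are distinct, he accuses when a small component is joined to $L$, and otherwise supports. This preserves \eqref{eq:inv}. Once two principal components have been joined, he always supports; then at most four principal components remain, and still $U<c$.

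So up to the first critical question no component is heavy and at most four are big. Lemma~\ref{lem:four} completes the proof.

\section{Further results and open problems}\label{sec:further}

\subsection{The majority game}
Suppose that $n=2s+1$, and that the aim is only to name one knight. For a multiset $\mathcal M$ of weights with odd sum, let $V_1(\mathcal M)$ be the final number of components under optimal play from $\mathcal M$. Let $B(l)$ be the number of $1$s in the binary expansion of $l$. The next theorem is Conjecture~8.3 of \cite{Wildon}, which is the hypothesis of the conditional Corollary~8.4 there.

The divisibility method goes back to Saks and Werman \cite{SW}. The version we use is essentially that of \cite{GKPP} and \cite[Proposition~2.1]{DGK}. Our contribution is the choice of component and the evaluation.

\begin{thmmain}
Let $0\le a\le s$, and let $\mathcal M$ consist of $a$ twos and $2s+1-2a$ ones. Then $V_1(\mathcal M)=B(s)+1$.
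\end{thmmain}

\begin{proof}
The inequality $V_1(\mathcal M)\ge B(s)+1$ is noted in \cite[\S8.2]{Wildon}: the position can arise in the Binary Knight Hunt, which always ends with at least that many components.

For the converse, record an assignment of identities by the set $S$ of components of $\mathcal M$ whose larger part consists of spies. The consistent sets are those of weight at most $s$. Fix a component $C$, of weight $1$ if $a$ is even and of weight $2$ if $a$ is odd. Let $\Delta$ be the number of consistent sets not containing $C$, minus the number containing it.

In a final position with $v$ components, one component outweighs all the others together. The types in each of the other $v-1$ can be exchanged freely. So this position contributes $0$ or $\pm2^{v-1}$ to $\Delta$. Hence $2^{V_1(\mathcal M)-1}$ divides $\Delta$.

On the other hand, $\Delta$ counts the sets avoiding $C$ whose weight $w$ satisfies $s-w(C)<w\le s$. Put $e=2\lfloor a/2\rfloor$. For either parity of $a$,
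\[ \Delta=[x^s]\,(1+x^2)^e(1+x)^{2s-2e}=\sum_{i=0}^e\binom ei(-2)^i\binom{2s-2i}{s-i}, \]
where we have used $1+x^2=(1+x)^2-2x$. By Kummer's theorem, $\binom{2l}{l}$ has $2$-adic valuation $B(l)$. So the term $i=0$ has valuation $B(s)$.

Every other term has greater valuation. For $i\ge2$ this follows from $B(s-i)\ge B(s)-B(i)$ and $i>B(i)$. For $i=1$ it follows from $B(s-1)\ge B(s)-1$ and the fact that $e$ is even. Thus $\Delta$ has valuation $B(s)$, and $V_1(\mathcal M)\le B(s)+1$.
\end{proof}

\subsection{The remaining cases}

\begin{problem}
Determine $A(n,k)$ when $q=2$ and $7(s+1)/13\le r<(2s+1)/3$.
\end{problem}

For $q=2$, $s\ge2$ and $n\le30$, the computations in \cite{Wildon} give $A(n,k)=n-2$ exactly when $5r\ge3(s+1)$. We do not know whether this pattern continues.

\begin{problem}
Determine $T_j(n,k)$ for $1<j<s$ when $q\in\{2,3\}$. Determine the corresponding numbers, for all $q$, when a spy is known to be present.
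\end{problem}

Proposition~\ref{prop:lower} holds for all $q$. So for $q=3$ the first question is open only when $2r\le s+1$ and $r>2j-s-1$. The case $j=1$ of the second question is the other half of Theorem~1 of \cite{Wildon}.

\end{document}
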